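\documentclass[12pt,oneside,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Lin}{\mathsf{E}}
\newcommand{\Aff}{\mathsf{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Monads whose algebras are all free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Eilenberg-Mazur swindle, free algebra, infinitary variety, monad, self-injective ring, split abelian category, summation system}
\subjclass[2020]{Primary 08A65, 18C15, Secondary 08B20, 16D50, 16E50, 18E10}

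\begin{abstract}
The monads on the category of sets whose algebras are all free are classified, with no restriction on the arities of operations. In the finitary case, due to Givant, the nontrivial examples are sets, pointed sets, vector spaces, and affine spaces. In general there are exactly two more families, the linear and affine forms of the nonsingular injective modules over a purely infinite simple self-injective ring. The proof turns the operations of the monad into a system of infinite sums, and bounds their arities by the Eilenberg-Mazur swindle.

The same methods show that a locally presentable abelian category in which all short exact sequences split is a Grothendieck category.
\end{abstract}

\maketitle

\section{Introduction}

Every vector space has a basis, and very few other kinds of algebraic structure can say the same. Givant \cite{Givant} proved that a nontrivial variety with finitary operations, all of whose members are free, is equivalent to the variety of sets, of pointed sets, of vector spaces over a division ring, or of affine spaces over a division ring. The question was raised again by Campion \cite{Campion}, and Kearnes, Kiss, and Szendrei \cite{KKS} reached the same list assuming only that the finitely generated members are free.

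The question makes equally good sense for infinitary operations. It then asks for all monads on the category of sets whose Kleisli category exhausts the Eilenberg-Moore category. Here one loses the compactness theorem, the existence of maximal congruences on finitely generated algebras, and even a bound on the arities. The theorem of \cite{KKS} becomes false, as Example \ref{Ex:Compact} shows. We know of no earlier classification in this generality.

This paper gives the classification, in Theorem \ref{Thm:Main}. Givant's list turns out to be incomplete. Division rings must be replaced by the left self-injective rings in which every nonzero element $a$ satisfies an equation $bac=1$, and vector spaces by the nonsingular injective modules over such rings. Every domain that fails the left Ore condition supplies a new example. Once this replacement is made, nothing else occurs. Among all monads, the four classical families are singled out by the further demand that dimension be well defined (Corollary \ref{Cor:Dimension}). All arguments take place in ZFC.

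The method comes from Nielsen's algebraic treatment of infinite summation \cite{Nielsen}. There, a \emph{summation system} is a partial function assigning sums to indexed families, with no topology behind it. In the presence of negatives, the Eilenberg-Mazur swindle prevents a nonzero summand from being repeated infinitely often, and this bounds the size of every summable family \cite[Sections 4 and 5]{Nielsen}. We show that the operations of our monads are sums in such a system, and the same reasoning bounds their arities. Three other borrowed ideas should be named. The division into pointed and idempotent cases, and the use of a subalgebra generated by coordinate axes, have finitary precedents in \cite{KKS}. For additive categories, the condition that operations be determined by their components is Corner's agreeability \cite{Corner}. The tree in Section \ref{Sec:Hulls} is a variant of the tree modules that go back to Eklof and Shelah; see \cite[Appendix A]{Saroch}.

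The last section concerns abelian categories in which every short exact sequence splits. Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{PS} proved that such a category is Grothendieck if it is topologically agreeable. We obtain that conclusion for all locally presentable ones, and we remove a hypothesis from their characterization of semisimple Grothendieck categories.

\section{Examples and definitions}

Let $T$ be a monad on the category of sets. We use the language of universal algebra, as in \cite{Manes}. An element $t\in T(X)$ is an \emph{operation} in the variables $(x_i)_{i\in X}$. A family $d\in D^X$ in a $T$-algebra $D$ extends uniquely to a homomorphism $T(X)\to D$, written $t\mapsto t(d)$, whose image is the subalgebra generated by $d$. Products, subalgebras, and quotients by congruences are formed on underlying sets.

An algebra is \emph{nontrivial} if it has at least two elements, and $T$ is nontrivial if it has such an algebra. In that case $X\to T(X)$ is injective. There are two trivial monads, according to whether or not the empty set is an algebra.

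\begin{definition}
A monad $T$ has the \emph{basis property} if every $T$-algebra is isomorphic to $T(X)$ for some set $X$.
\end{definition}

Both trivial monads have this property, as do the monads in Givant's list. The next two examples come close in different ways.

\begin{example}[Compact spaces]\label{Ex:Compact}
The algebras of the ultrafilter monad are the compact Hausdorff spaces. The finitely generated ones are finite and discrete, hence free. The interval $[0,1]$ is not free.
\end{example}

\begin{example}[Dual vector spaces]\label{Ex:Dual}
The algebras of the monad $X\mapsto \Hom(\mathbb{F}_2^X,\mathbb{F}_2)$ form the opposite of the category of $\mathbb{F}_2$-vector spaces. Every surjection of algebras splits. However, the free algebras correspond to the spaces $\mathbb{F}_2^X$, none of which is countably infinite.
\end{example}

For examples that succeed we turn to ring theory; see \cite{Goodearl,Lam} for background. Modules are left modules, and \emph{regular} means von Neumann regular. A module is \emph{nonsingular} if no nonzero element has an essential annihilator. Regular rings are nonsingular, and nonsingularity passes to submodules, products, and injective hulls. A homomorphism into a nonsingular module is determined by its restriction to any essential submodule.

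The category in the next proposition is the spectral category of Gabriel and Oberst \cite{GO}. It is a Grothendieck category \cite[Section XII.1]{Stenstrom}.

\begin{prop}\label{Prop:Monadic}
Let $R$ be a regular, left self-injective ring, and let $\Lin_R(X)$ be the injective hull of the free module $R^{(X)}$. Then $\Lin_R$ is a monad whose algebras are the nonsingular injective $R$-modules.
\end{prop}
\begin{proof}
A map from $X$ to a nonsingular injective module extends uniquely to $R^{(X)}$, and then uniquely to $\Lin_R(X)$. So $\Lin_R$ provides a left adjoint to the underlying set functor.

Let $f\colon A\to B$ be a homomorphism of nonsingular injective modules. Its kernel has no proper essential extension in $A$, so it is a direct summand. The image is therefore injective, and it is a direct summand of $B$. Thus the cokernel is nonsingular and injective. Our category is consequently closed under coequalizers in the category of all modules. Since the latter is monadic over sets, Beck's theorem gives the result.
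\end{proof}

When $R\neq 0$, the operations $t\in\Lin_R(X)$ satisfying $t(x,x,\ldots)=x$ form a submonad $\Aff_R$ with $\Aff_R(\emptyset)=\emptyset$. If $R$ is a division ring, then $\Lin_R$ and $\Aff_R$ are the monads for vector spaces and affine spaces.

\begin{definition}
A nonzero ring $R$ is \emph{admissible} if it is regular and left self-injective, and for each nonzero $a\in R$ there exist $b,c\in R$ with $bac=1$.
\end{definition}

A ring with the last property that is not a division ring is called \emph{purely infinite simple}.

\begin{prop}\label{Prop:Existence}
If $R$ is admissible, then $\Lin_R$ and $\Aff_R$ have the basis property.
\end{prop}
\begin{proof}
Let $d$ be a nonzero element of a nonsingular injective module $D$. There is some $a\neq 0$ such that $Ra$ meets the annihilator of $d$ trivially. If $bac=1$, then $rbad=0$ implies $rba=0$, and hence $r=0$. So every nonzero submodule of $D$ contains a copy of $R$. The sum of a maximal independent family of such copies is essential, giving $D\cong \Lin_R(X)$ for some $X$.

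The $\Aff_R$-algebras with a chosen element are the algebras of the monad $X\mapsto \Aff_R(X\sqcup\{z\})$. Setting $z=0$ is an isomorphism from this monad to $\Lin_R$, because the coefficient of $z$ can be recovered from the condition $t(x,x,\ldots)=x$. By the first paragraph, every nonempty $\Aff_R$-algebra has the form $\Aff_R(X\sqcup\{z\})$. The empty algebra is $\Aff_R(\emptyset)$.
\end{proof}

\begin{example}[Domains]\label{Ex:Domains}
Let $A$ be any domain, and let $R$ be its maximal left ring of quotients. Then $A$ is an essential left $A$-submodule of $R$, and $R$ is regular and left self-injective by Johnson's theorem \cite[Section 13]{Lam}. Given $0\neq a\in R$, choose $b\in A$ with $0\neq ba\in A$. The left annihilator of $ba$ meets $A$ trivially, so it is zero. Writing $ba=(ba)c(ba)$, we get $bac=1$. Thus $R$ is admissible.

Take $A$ to be the free algebra $k\langle u,v\rangle$ over a field. The elements $uv^n$, for $n\in\N$, are left linearly independent over $A$, and hence over $R$. They define an embedding $\Lin_R(\N)\to R$, which has a left inverse. The image of $1$ under the left inverse is an operation $t$ satisfying
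\[
uv^n\cdot t(x_0,x_1,\ldots)=x_n \qquad\text{for every } n\in\N.
\]
This operation depends on all of its variables, so $\Lin_R$ is not on Givant's list. By starting from a free algebra on more generators, one obtains operations that depend on any prescribed number of variables.
\end{example}

\section{Operations and their components}\label{Sec:Components}

In this section and the next two, $T$ is a nontrivial monad with the basis property. We begin with three quick consequences.

\begin{lemma}\label{Lemma:Basic}
The following hold.
\begin{itemize}
\item[\textup{(1)}] Either $T(\emptyset)$ is a singleton, or $T(\emptyset)$ is empty and $T(1)$ is a singleton.
\item[\textup{(2)}] Two operations that agree on one nontrivial algebra are equal.
\item[\textup{(3)}] Every set of equations in variables $(x_i)_{i\in X}$ has a solution $\sigma\in T(X)^X$ such that $\sigma_i(d)=d_i$ for every $i\in X$ and every solution $d$ in any algebra.
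\end{itemize}
\end{lemma}
\begin{proof}
{\bf (1)}: The one-element algebra is free on at most one generator. If $T(1)$ is a singleton and $c\in T(\emptyset)$, then the identity $x=c$ holds, and $T$ is trivial.

{\bf (2)}: An injection $X\to Y$ induces an injection $T(X)\to T(Y)$. This follows from (1) when $X$ is empty, and from the existence of a retraction otherwise. Suppose $t,t'\in T(X)$ agree on a nontrivial algebra $D$. They agree on all powers of $D$, and a large enough power is isomorphic to $T(Y)$ with $|Y|\geq |X|$. Evaluating at distinct members of $Y$ gives $t=t'$.

{\bf (3)}: Let $q\colon T(X)\to B$ be the quotient by the congruence that the equations generate. As $B$ is free, $q$ has a section $j$. Put $\sigma_i=jq(x_i)$. This is a solution, since $(q(x_i))_{i\in X}$ is one. Evaluation at any solution $d$ factors through $q$, and $q(\sigma_i)=q(x_i)$.
\end{proof}

We call the alternatives in (1) the \emph{pointed case} and the \emph{idempotent case}, and we treat them together. A \emph{pointed algebra} is an algebra with a chosen one-element subalgebra $\{0\}$. In the pointed case there is exactly one choice, and in the idempotent case any element may be chosen. Pointed algebras are the algebras of a monad $T_*$. In the pointed case $T_*=T$. In the idempotent case $T_*(X)=T(X\sqcup\{z\})$, where the spare variable $z$ is always evaluated at $0$. Elements of $T_*(X)$ are \emph{pointed operations}, and for emphasis those of $T(X)\subseteq T_*(X)$ are \emph{ordinary}.

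Put $M:=T_*(1)$. This is a monoid under composition, with identity $1$ and a two-sided zero $0\neq 1$. It is also the free pointed algebra on the generator $1$, and the pointed subalgebra generated by $a\in M$ is $Ma$.

\begin{definition}
The $i$th \emph{component} of $t\in T_*(X)$ is the element $t_i\in M$ obtained by setting all variables other than $x_i$ equal to $0$. The \emph{support} of $t$ is $\{i\in X : t_i\neq 0\}$.
\end{definition}

The goal is to treat $t$ as the sum of the terms $t_ix_i$. This is impossible in Example \ref{Ex:Dual}, where the limit along a nonprincipal ultrafilter is a nonzero operation with empty support. Freeness rules out such behavior, by a counting argument.

\begin{lemma}\label{Lemma:Counting}
Let $D$ be a nontrivial pointed algebra, and let $X$ be a set. There is a nontrivial pointed algebra $D'$ with the following property. If $t,t'\in T_*(X)$, and if $t_i$ and $t_i'$ agree on $D$ for each $i\in X$, then $t$ and $t'$ agree on $D'$.
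\end{lemma}
\begin{proof}
In this proof, homomorphisms are those of $T$-algebras. Fix an infinite regular cardinal $\lambda$ larger than $|X|$, $|D|$, and $|\End(D)|$. Put $\kappa_0=\lambda$ and $\kappa_{\alpha+1}=2^{\kappa_\alpha}+|T(\kappa_\alpha)|$, take suprema at limit ordinals, and let $\kappa=\kappa_\lambda$. Then $|T(Y)|<\kappa$ whenever $|Y|<\kappa$. Also, each subset of $\kappa$ of size less than $\lambda$ lies in some $\kappa_\alpha$ with $\alpha<\lambda$, so there are only $\kappa$ such subsets.

For $\alpha<\kappa$, let $\iota_\alpha\colon D\to D^\kappa$ be the homomorphism that places its argument in coordinate $\alpha$ and places $0$ elsewhere. Let $B$ be the subalgebra generated by the images of these maps. Since $|B|\geq\kappa$, a basis of $B$ has at least $\kappa$ elements. Hence there are at least $2^\kappa$ homomorphisms $g\colon B\to D$.

Each $g$ is determined by the endomorphisms $g\iota_\alpha$, and those that are constant all have the value $g(0)$. So the number of $g$ for which fewer than $\lambda$ of the maps $g\iota_\alpha$ are nonconstant is at most $\kappa\cdot\lambda^\lambda=\kappa$. Fix any other $g$. By regularity of $\lambda$, there is a nonconstant $h\in\End(D)$ with $g\iota_\alpha=h$ for at least $\lambda$ indices $\alpha$. Identify $X$ with a set of such indices, and let $D'=h(D)$, with base point $h(0)=g(0)$.

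Given $d\in D^X$, the element $t((\iota_id_i)_{i\in X})$ of $B$ has coordinate $t_i(d_i)$ at each $i\in X$, and coordinate $0$ elsewhere. It therefore equals $t'((\iota_id_i)_{i\in X})$. Applying $g$ shows that $t$ and $t'$ agree at $(hd_i)_{i\in X}$.
\end{proof}

\begin{cor}\label{Cor:Components}
Let $t\in T_*(X)$.
\begin{itemize}
\item[\textup{(1)}] The value $t(d)$ depends only on the restriction of $d$ to the support of $t$.
\item[\textup{(2)}] A permutation of the variables that preserves the components of $t$ preserves $t$.
\item[\textup{(3)}] If $m,a\in M$ are nonzero, then $mMa\neq\{0\}$.
\end{itemize}
\end{cor}
\begin{proof}
Let $D$ be a nontrivial pointed algebra. By Lemmas \ref{Lemma:Counting} and \ref{Lemma:Basic}(2), two \emph{ordinary} operations are equal if their components agree on $D$. We may view $t$ as ordinary. In the idempotent case this adds one component, at $z$, which is unaffected by renaming the other variables. Part (2) follows.

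Let $Z$ be the set of $i\in X$ such that $t_i$ vanishes on $D$. Form $t'$ from $t$ by replacing the variables indexed by $Z$ with distinct new ones. As operations in the old and new variables together, $t$ and $t'$ have the same components on $D$. Thus $t=t'$, which says that $t(d)$ depends only on the restriction of $d$ to $X\setminus Z$. This proves (1). Taking $t=m$, it also shows that an element of $M$ vanishing on $D$ is $0$. For (3), take $D=Ma$.
\end{proof}

The remaining analysis depends on whether anything in $M$ has a negative. Put
\[
N:=\{f\in T_*(\{1,2\}) : f(x,x)=0\}\qquad\text{and}\qquad J:=\{f_1 : f\in N\}.
\]
If $f\in N$ and $m\in M$, then $m(f(x,y))$ and $f(mx,my)$ belong to $N$. So $J$ is closed under multiplication by $M$ on both sides.

\section{Summation without negatives}

When there are no negatives, annihilators carry enough information to determine the monad.

\begin{prop}\label{Prop:NoNegatives}
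If $J=\{0\}$, then $T$ is the monad for sets or for pointed sets.
\end{prop}
\begin{proof}
For $t\in T_*(X)$ and $(m_i)_{i\in X}\in M^X$, we claim that
\begin{equation}\label{Eq:ZeroSumFree}
t((m_i)_{i\in X})=0\quad\Longleftrightarrow\quad t_im_i=0\text{ for all }i\in X.
\end{equation}
Assume the left side and fix $i$. Substituting $m_ix$ for $x_i$, and $m_jy$ for every other $x_j$, gives a member of $N$ with first component $t_im_i$. Hence $t_im_i=0$. The converse is Corollary \ref{Cor:Components}(1), applied to $t((m_ix_i)_{i\in X})$.

The \emph{annihilator} of an element $d$ of a pointed algebra is $\{k\in M : k(d)=0\}$. Applying \eqref{Eq:ZeroSumFree} to the operations $k(t)$, we see that having the same annihilator is a congruence on $M$. Let $Q$ be the quotient. The class of $0$ is $\{0\}$. So $Q$ is nontrivial, the quotient map preserves annihilators, and distinct elements of $Q$ have distinct annihilators. We use this to prove that $M=\{0,1\}$.

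{\bf Pointed case}: Since $Q$ is free on a nonempty set, $M$ embeds in $Q$. Thus $1$ is the only element of $M$ with annihilator $\{0\}$. If $a\neq 0$, then the nontrivial algebra $Ma$ contains a basis element $ba$. Its annihilator is $\{0\}$, so $ba=1$. Every nonzero element therefore has a nonzero left inverse, and so is a unit. Units have annihilator $\{0\}$, and hence equal $1$.

{\bf Idempotent case}: Each $a\in M$ is also an ordinary binary operation $a(z,x)$, with $a(x,x)=x$. If $kb=0$, then $k(a(by,bx))$ belongs to $N$ and has first component $kab$. So $kb=0$ implies $kMb=\{0\}$, and by Corollary \ref{Cor:Components}(3) either $k=0$ or $b=0$. Consequently $Q$ has exactly two elements. Its basis must have two elements as well, so $|M|=|T(2)|=2$.

By \eqref{Eq:ZeroSumFree}, each operation now acts on $M=\{0,1\}$ as the join of the variables in its support. It follows that $\{(0,0),(0,1),(1,1)\}$ is a subalgebra of $M^2$. It is free and larger than $T_*(1)$, so $|T_*(2)|\leq 3$. Thus the only binary pointed operations are $0$, $x$, and $y$. No operation can then have two nonzero components. By Corollary \ref{Cor:Components}(1), $T_*(X)=X\sqcup\{0\}$ for every $X$, which gives the two stated monads.
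\end{proof}

\section{Negatives and the swindle}\label{Sec:Swindle}

Throughout this section we assume $J\neq\{0\}$, and we put $\mu:=\max(|M|,\aleph_0)$. One nonzero element with a negative is enough to run the swindle, even though we do not yet have an addition.

\begin{prop}\label{Prop:Swindle}
No nonzero element occurs infinitely often among the components of a pointed operation. Hence every support has cardinality at most $\mu$.
\end{prop}
\begin{proof}
Suppose otherwise. Setting the unwanted variables to $0$, we obtain $t\in T_*(\N)$ with every component equal to some $m\neq 0$. By Corollary \ref{Cor:Components}(3), and since $MJ\subseteq J$, there is $f\in N$ with $a:=mf_1\neq 0$. Put
\[
u:=t(f(x_0,y_0),f(x_1,y_1),\ldots).
\]
For a set $S$ of variables, let $u_S\in M$ be the result of setting the variables in $S$ equal to $x$ and the rest equal to $0$. As $f(x,x)=0$, we have $u_S=0$ when $S=\{x_n,y_n\}$, and also when $S$ consists of all the variables.

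The component of $u$ at every $x_n$ is $a$. By Corollary \ref{Cor:Components}(2) we may interchange $x_n$ and $x_{n+1}$, so $u_{\{y_n,x_{n+1}\}}=0$ as well. Now substitute $y_n$ for $x_{n+1}$, for every $n$. The resulting operation has component $a$ at $x_0$ and component $0$ at each $y_n$, so it equals $a(x_0)$ by Corollary \ref{Cor:Components}(1). Setting all variables equal gives $a=0$, a contradiction.
\end{proof}

The first use of this bound is to extend Lemma \ref{Lemma:Basic}(2) to pointed operations.

\begin{cor}\label{Cor:PointedMinimal}
Two pointed operations that agree on one nontrivial pointed algebra are equal. Consequently, a pointed operation is determined by its components.
\end{cor}
\begin{proof}
For the first claim, only the idempotent case is new. Let $D$ be a nontrivial pointed algebra, and let $X$ be a set. A large power of $D$ is isomorphic to $T(Y)$ with $|Y|>|X|+\mu$. Its base point is an operation $t\in T(Y)$, and we may identify $X$ with a subset of $Y$ disjoint from the support of $t$. Fixing $X$ and sending the rest of $Y$ to $z$ defines a surjection $T(Y)\to T(X\sqcup\{z\})$. It sends $t$ to $t(z,z,\ldots)=z$. Thus $T_*(X)$ is a pointed quotient of a power of $D$, and it satisfies every pointed identity of $D$.

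The second claim follows from the first and Lemma \ref{Lemma:Counting}.
\end{proof}

We can now define a summation system on $M$, in the sense of \cite{Nielsen}.

\begin{definition}
A family $(a_i)_{i\in X}$ in $M$ is \emph{summable} if it is the family of components of some $t\in T_*(X)$. Its \emph{sum} is $\sum_i a_i:=t(x,x,\ldots)$.
\end{definition}

Substitution supplies the usual rules. Renaming variables shows that sums are invariant under reindexing. Setting variables to $0$ shows that subfamilies remain summable. Identifying variables shows that parentheses may be inserted in a sum. If $(a_i)_i$ is summable, and if $(b_{ij})_j$ is summable for each $i$, then $(a_ib_{ij})_{i,j}$ is summable. Finally, for $k,l,m_i\in M$,
\[
k\Big(\sum_i a_i\Big)l=\sum_i ka_il\qquad\text{and}\qquad t((m_i)_{i\in X})=\sum_i t_im_i.
\]
We write $a+b$ for the sum of a summable pair. The task is to show that this partial addition is a group operation.

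\begin{lemma}\label{Lemma:Cancel}
Let $u,v,w\in M$.
\begin{itemize}
\item[\textup{(1)}] If $u+v$ and $u+w$ are defined and equal, then $v=w$.
\item[\textup{(2)}] If $av=aw$ for all $a\in J$, then $v=w$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf (1)}: Let $a\in J$, say with $a+b=0$. The family $(ub,ua,va)$ is summable, and
\[
va=(ub+ua)+va=ub+(u+v)a.
\]
The same computation applies to $w$, so $va=wa$. Thus $v$ and $w$ agree on $J$, which contains the nontrivial pointed algebra $Ma$ for any nonzero $a\in J$. Apply Corollary \ref{Cor:PointedMinimal}.

{\bf (2)}: Write $m\sim m'$ when $am=am'$ for all $a\in J$. This is a congruence on $M$, since $a\,t((m_i)_i)=\sum_i at_im_i$ and $at_i\in J$. The quotient is nontrivial because $1\not\sim 0$. If $v\sim w$, then $vm\sim wm$ for every $m$, so $v$ and $w$ agree on the quotient. Apply Corollary \ref{Cor:PointedMinimal} again.
\end{proof}

The second use of the bound $\mu$ is to find a solution to a system of equations that leaves some of the variables untouched.

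\begin{lemma}\label{Lemma:Patch}
There are pointed operations $p$ and $q$ in the variables $(x,y,x',y')$ such that
\begin{itemize}
\item[\textup{(1)}] $f(p,q)=f(x',y')$ for every $f\in N$, and
\item[\textup{(2)}] $p=x$ and $q=y$ at each quadruple, in any pointed algebra, that satisfies $f(x,y)=f(x',y')$ for every $f\in N$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma \ref{Lemma:Basic}(3) to the equations
\[
f(x_\alpha,y_\alpha)=f(x_0,y_0)\qquad(f\in N,\ \alpha<\mu^+),
\]
counting $z$ among the variables in the idempotent case. Let $\sigma$ be the resulting solution. By Proposition \ref{Prop:Swindle} there is an index $\beta\neq 0$ such that $\sigma_{x_0}$, $\sigma_{y_0}$, and $\sigma_z$ (when present) do not depend on $x_\beta$ and $y_\beta$.

Substitute $(x,y)$ for $(x_\beta,y_\beta)$, and $(x',y')$ for every other pair. Let $p$ and $q$ be the images of $\sigma_{x_\beta}$ and $\sigma_{y_\beta}$. The images of $\sigma_{x_0},\sigma_{y_0},\sigma_z$ are the same as if every pair had been replaced by $(x',y')$. That assignment is a solution, so these images are $x',y',z$. Since the image of $\sigma$ is a solution, (1) holds. A quadruple as in (2) makes our substitution itself a solution, and (2) follows from the defining property of $\sigma$.
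\end{proof}

Call a monad $S$ \emph{additive} if its operations include an abelian group structure for which all operations are additive. Then $S(1)$ is a ring, all $S$-algebras are left modules over it, and their homomorphisms are linear.

\begin{prop}\label{Prop:Additive}
The monad $T_*$ is additive and has the basis property. In the idempotent case, $T(X)=\{t\in T_*(X) : \sum_i t_i=1\}$.
\end{prop}
\begin{proof}
Take $p$ and $q$ from Lemma \ref{Lemma:Patch}. Part (2) of that lemma, at $(x,x,0,0)$, gives $p_1+p_2=1$. Part (1), at $(x,0,0,0)$, gives $f(p_1,q_1)=0$ for each $f\in N$. Since also $f(q_1,q_1)=0$, we have
\[
f_1p_1+f_2q_1=f_1q_1+f_2q_1.
\]
The two parts of Lemma \ref{Lemma:Cancel} yield $p_1=q_1$. Therefore $q_1+p_2=1$.

Define
\[
r(u,v,w):=p(u,v,u,w),\qquad s(u,v,w):=q(v,u,w,u),
\]
and put $g(u,v,w):=s(r(u,v,w),v,w)$. By Lemma \ref{Lemma:Patch}(2) we have $r(u,v,v)=s(u,v,v)=u$, and so $g(u,v,v)=u$. In particular $r_1=s_1=g_1=1$ and $g_2+g_3=0$. Moreover,
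\[
g_2=s_1r_2+s_2=p_2+q_1=1.
\]
Thus $g$ has components $(1,1,g_3)$, with $1+g_3=0$. Put $x+y:=g(x,y,0)$ and $-x:=g_3(x)$, so that $x+(-x)=0$. The other abelian group laws, and the identities
\[
t((x_i+y_i)_i)=t((x_i)_i)+t((y_i)_i),
\]
hold because in each case both sides have the same components. So $T_*$ is additive.

In the pointed case we are done. In the idempotent case, an ordinary operation satisfies $t((d_i+c)_i)=t(d)+c$. Translations of a pointed algebra are therefore $T$-automorphisms. Any basis can be translated to one containing $0$, so every pointed algebra is free for $T_*$.

Finally, the components of an ordinary operation sum to $1$, by idempotence. Conversely, let $t\in T(X\sqcup\{z\})$ satisfy $\sum_{i\in X}t_i=1$. Then $X\neq\emptyset$, and the additional component of $t$ at $z$ must be $0$. Hence $t$ does not depend on $z$, and $t\in T(X)$.
\end{proof}

\section{Summable families and injective hulls}\label{Sec:Hulls}

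It remains to determine which families are summable. Freeness is not needed for this, and we state the result in a form that can be used again in the next section. Components and supports are defined for any additive monad just as before.

\begin{thm}\label{Thm:Hulls}
Let $S$ be an additive monad, put $R=S(1)$, and let $\mu$ be an infinite cardinal. Assume that
\begin{itemize}
\item every surjective homomorphism of $S$-algebras splits,
\item operations are determined by their components, and
\item every support has cardinality at most $\mu$.
\end{itemize}
Then $R$ is regular and left self-injective, and $S\cong \Lin_R$.
\end{thm}
\begin{proof}
By additivity, the factor group of an algebra by a subalgebra is an algebra. The first hypothesis therefore makes every subalgebra a retract. Applied to $Ra\subseteq R$, this shows that $R$ is regular. The second hypothesis gives inclusions of modules
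\[
R^{(X)}\subseteq S(X)\subseteq R^X,
\]
so $S(X)$ is nonsingular. It also shows that an operation depends only on the variables in its support.

{\bf Step 1}: \emph{The submodule $R^{(X)}$ is essential in $S(X)$.} Let $0\neq a\in S(X)$. Replace $a$ by a nonzero left multiple whose support has the least possible cardinality $\lambda$, and suppose that $\lambda$ is infinite. After reindexing, $a\in S(\lambda)$. For $\gamma<\lambda$, let $a_{\geq\gamma}$ be the result of setting the variables before $\gamma$ to $0$. Minimality of $\lambda$ gives
\begin{equation}\label{Eq:Tails}
ra_{\geq\gamma}=0\ \Longrightarrow\ ra=0\qquad(r\in R,\ \gamma<\lambda).
\end{equation}

Let $\Lambda$ be the set of functions $\lambda\to\mu^+$. Write $\eta[\alpha]$ for the restriction of $\eta\in\Lambda$ to $\alpha+1$, and let $Y$ be the set of all these restrictions, for $\alpha<\lambda$. We think of $Y$ as a tree, and place a copy of $a$ along each branch by putting
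\[
a^\eta:=a((\eta[\alpha])_{\alpha<\lambda})\in S(Y).
\]
Let $\varepsilon$ be a retraction of $S(Y)$ onto the subalgebra generated by the $a^\eta$. For each $\nu\in Y$, choose a set $\Lambda_\nu\subseteq\Lambda$ of size at most $\mu$ such that $\varepsilon(\nu)$ lies in the subalgebra generated by $\{a^\eta : \eta\in\Lambda_\nu\}$.

Define $\zeta\in\Lambda$ recursively, with arbitrary values at $0$ and at limit ordinals, so that
\[
\zeta(\alpha+1)\neq\eta(\alpha+1)\qquad\text{for all }\eta\in\Lambda_{\zeta[\alpha]}.
\]
Then $\zeta\notin\Lambda_{\zeta[\alpha]}$ for every $\alpha<\lambda$. Since $a^\zeta=\varepsilon(a^\zeta)=a((\varepsilon(\zeta[\alpha]))_{\alpha<\lambda})$, there is an operation $t$ with
\begin{equation}\label{Eq:Branches}
a^\zeta=t((a^\eta)_{\eta\neq\zeta}).
\end{equation}
For $\eta\neq\zeta$, let $\delta(\eta)$ be the first ordinal at which $\eta$ and $\zeta$ differ. Let $b\in S(\lambda)$ be obtained from $t$ by substituting $x_{\delta(\eta)}$ for the variable indexed by $\eta$.

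Fix $\gamma<\lambda$. Define a homomorphism $S(Y)\to S(\lambda)$ by sending a node with domain $\alpha+1$ to $x_\alpha$ if that node first differs from $\zeta$ at $\gamma$, and to $0$ otherwise. It sends $a^\eta$ to $a_{\geq\gamma}$ when $\delta(\eta)=\gamma$, and it kills $a^\zeta$ and all other $a^\eta$. From \eqref{Eq:Branches} we get $b_\gamma a_{\geq\gamma}=0$. Hence $b_\gamma a=0$, by \eqref{Eq:Tails}.

Now send \emph{every} node with domain $\alpha+1$ to $x_\alpha$. Then \eqref{Eq:Branches} becomes $a=b(a,a,\ldots)$. Taking components, $a_\alpha=\sum_\gamma b_\gamma a_\alpha=0$ for every $\alpha$, which is a contradiction. So $\lambda$ is finite, as required.

{\bf Step 2}: \emph{The module $S(X)$ is injective.} Let $L$ be a left ideal, and let $\varphi\colon L\to S(X)$ be $R$-linear. Since $R$ is regular, there are idempotents $(e_i)_{i\in I}$ such that the sum of the $Re_i$ is direct and essential in $L$. Let $C\subseteq S(I)$ be the subalgebra generated by the elements $e_ix_i$. The $i$th component of any member of $C$ lies in $Re_i$. Therefore the summation map $C\to R$ is injective on $C\cap R^{(I)}$, and by Step 1 it is injective on $C$.

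This map has a left inverse $\rho\colon R\to C$, and $\rho(e_i)=e_ix_i$. Follow $\rho$ by the homomorphism $S(I)\to S(X)$ with $x_i\mapsto\varphi(e_i)$. The composite agrees with $\varphi$ on each $Re_i$, and hence on $L$ by nonsingularity. Baer's criterion now applies.

Taking $X=1$, we see that $R$ is left self-injective. In general $S(X)$ is the injective hull of $R^{(X)}$. Substitution in $S$ is $R$-linear, so it is given by the same unique linear extensions as in $\Lin_R$. Thus the two monads are isomorphic.
\end{proof}

All the pieces of the classification are now available.

\begin{thm}\label{Thm:Main}
A nontrivial monad on the category of sets has the basis property if and only if it is isomorphic to one of the following:
\begin{itemize}
\item[\textup{(1)}] the monad $X\mapsto X$ for sets,
\item[\textup{(2)}] the monad $X\mapsto X\sqcup\{0\}$ for pointed sets,
\item[\textup{(3)}] the monad $\Lin_R$, for an admissible ring $R$, or
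\item[\textup{(4)}] the monad $\Aff_R$, for an admissible ring $R$.
\end{itemize}
In the last two cases, the monad determines $R$ up to isomorphism.
\end{thm}
\begin{proof}
The first two monads plainly have the basis property, and the others have it by Proposition \ref{Prop:Existence}. Conversely, let $T$ be a nontrivial monad with the basis property. If $J=\{0\}$, then Proposition \ref{Prop:NoNegatives} gives (1) or (2).

Suppose $J\neq\{0\}$. By Propositions \ref{Prop:Swindle} and \ref{Prop:Additive} and Corollary \ref{Cor:PointedMinimal}, the monad $T_*$ satisfies the hypotheses of Theorem \ref{Thm:Hulls}. So $T_*\cong\Lin_R$, where $R=M$ is regular and left self-injective. By Proposition \ref{Prop:Additive}, $T$ is $\Lin_R$ in the pointed case and $\Aff_R$ in the idempotent case.

If $0\neq a\in R$, then the $T_*$-algebra $Ra$ has a basis element $ba$, and some homomorphism $Ra\to R$ sends $ba$ to $1$. By self-injectivity this map is right multiplication by some $c\in R$. Thus $bac=1$, and $R$ is admissible.

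Lastly, $R$ is recovered as the monoid $T_*(1)$, with the addition given by the unique binary pointed operation whose components are $(1,1)$.
\end{proof}

For finitary monads this recovers Givant's theorem, which was not used in the proof. The new examples differ from the old ones in having no theory of finite dimension.

\begin{cor}\label{Cor:Dimension}
For a nontrivial monad $T$ with the basis property, the following are equivalent:
\begin{itemize}
\item $T$ is finitary,
\item $T$ is the monad for sets, for pointed sets, or for vector spaces or affine spaces over a division ring, and
\item any two bases of an algebra have the same cardinality.
\end{itemize}
When these conditions fail, $T(n)\cong T(\N)$ for every integer $n\geq 2$.
\end{cor}
\begin{proof}
The second condition implies the other two. If it fails, then $T$ is $\Lin_R$ or $\Aff_R$ for an admissible ring $R$ that is not a division ring. Being regular, $R$ has an idempotent $e\neq 0,1$. Each of $Re$ and $R(1-e)$ contains a copy of $R$. Iterating, $R^{(\N)}$ embeds in $R$, and hence so does $\Lin_R(\N)$.

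Injective modules that embed in each other are isomorphic \cite{Bumby}, so $\Lin_R(n)\cong\Lin_R(\N)$ for all $n\geq 1$. Since $\Aff_R(X\sqcup\{z\})\cong\Lin_R(X)$, the last sentence of the corollary follows, and the third condition fails. Also, $T(\N)$ is now finitely generated. If $T$ were finitary, then finitely many of the variables would generate $T(\N)$, which is impossible for a nontrivial monad.
\end{proof}

\section{Split abelian categories}

An abelian category is \emph{split} if all of its short exact sequences split. Example \ref{Ex:Dual} is a split abelian category with coproducts and a generator that is not Grothendieck. In this section we give two conditions that exclude such examples.

We use a standard consequence of the characterization of monadic categories over sets \cite{Vitale}. If an abelian category has coproducts and a projective generator $P$, then $\Hom(P,-)$ identifies it with the category of algebras of the additive monad $X\mapsto\Hom(P,P^{(X)})$. We also use Hajnal's free set theorem \cite{Hajnal}. It says that if $\mu$ is infinite, if $\kappa>\mu^+$, and if $Z_\alpha\subseteq\kappa$ has size at most $\mu$ for each $\alpha<\kappa$, then there is a set $H\subseteq\kappa$ of size $\kappa$ with $\beta\notin Z_\alpha$ for all distinct $\alpha,\beta\in H$.

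\begin{thm}
Every locally presentable split abelian category is a Grothendieck category.
\end{thm}
\begin{proof}
The coproduct $P$ of a generating set is a projective generator. Let $S$ be the corresponding monad, and put $R=S(1)$. The object $P$ is $\mu^+$-presentable for some infinite $\mu$, so every operation involves at most $\mu$ variables. By Theorem \ref{Thm:Hulls} and Proposition \ref{Prop:Monadic}, it suffices to prove that operations are determined by their components.

Given a set $X$, fix a cardinal $\kappa>|X|+\mu^+$. Let $c\colon S(\kappa)\to R^\kappa$ send an operation to its components. This is a homomorphism, and it has a section $j$ over its image. Choose a set $Z_\alpha$ of at most $\mu$ indices such that $jc(x_\alpha)$ involves only the variables indexed by $Z_\alpha$. By the free set theorem, we may identify $X$ with a subset of $\kappa$ such that $Z_\alpha\cap X\subseteq\{\alpha\}$ for each $\alpha\in X$.

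Let $\pi\colon S(\kappa)\to S(X)$ set the variables outside $X$ to $0$. For $\alpha\in X$, the operation $\pi jc(x_\alpha)$ involves only $x_\alpha$. Its component there is $1$, because $cjc=c$. So $\pi jc$ restricts to the identity on $S(X)$, and $c$ is injective on $S(X)$.
\end{proof}

Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 2.3]{PS} characterize the products of categories of vector spaces, among abelian categories with coproducts and a generator, by two conditions. Every object must be a coproduct of simple objects, and $\Hom(P,-)$ must preserve coproducts for every simple object $P$. The second condition is redundant, even with no presentability assumption.

\begin{cor}
Let $\mathcal{A}$ be an abelian category with coproducts in which every object is a coproduct of simple objects. Then $\Hom(P,-)$ preserves coproducts for every simple object $P$. Hence, if $\mathcal{A}$ has a generator, it is equivalent to a product of categories of vector spaces over division rings.
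\end{cor}
\begin{proof}
The category $\mathcal{A}$ is split, by an argument of Rickard \cite[Lemma 2.1]{PS}. A simple subobject of a coproduct of simple objects is therefore also a quotient, and so it is isomorphic to one of the summands. It follows that the objects $P^{(X)}$ are closed under subobjects and quotients. They form an abelian category with coproducts and with projective generator $P$.

The corresponding additive monad has the basis property, so it is $\Lin_R$ by Theorem \ref{Thm:Main}. By Schur's lemma $R$ is a division ring, and thus $\Lin_R(X)=R^{(X)}$. Every morphism $P\to P^{(X)}$ consequently factors through a finite subcoproduct. Moreover, there is no nonzero morphism from $P$ to a coproduct of simple objects not isomorphic to $P$. As every object is a coproduct of simple objects, the first claim follows. The second is then \cite[Theorem 2.3]{PS}.
\end{proof}

Freeness was needed in Lemma \ref{Lemma:Counting} to exclude Example \ref{Ex:Dual}, in which every algebra is projective. It would be interesting to know whether, in the additive setting, passing to an opposite category is the only source of such examples.

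\begin{question}
Is every split abelian category with coproducts and a generator equivalent to the product of a Grothendieck category and the opposite of a Grothendieck category?
\end{question}

\end{document}
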